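# The Cahn–Hilliard equation with a dominating boundary potential: a short proof without regularizing the potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi and Sprekels proved existence for the viscous and pure Cahn–Hilliard equations with a dynamic boundary condition and two nonsmooth potentials, of which the boundary one dominates. We give a shorter proof under the same hypotheses. The main point is that a minimizer $y$ of the bulk–surface energy can be compared directly with $(I+\varepsilon\beta)^{-1}(y+\varepsilon v)$. Completing a square then bounds $\Delta y$ in $L^2$, and the same computation bounds $\Delta_\Gamma y$. Existence follows from a time discretization with the original potentials, one energy estimate, and one passage to the limit. We also derive the uniqueness, regularity and boundedness theorems of the same authors.

## 1. Introduction

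### 1.1 The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded, connected, smooth open set with boundary $\Gamma$. Put $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. The problem is

$$
\begin{aligned}
&\partial_ty=\Delta w,\qquad w=\tau\partial_ty-\Delta y+\xi+\lambda\pi(y)-g,\qquad \xi\in\beta(y)&&\text{in }Q,\\
&\partial_nw=0,\qquad \partial_ty_\Gamma+\partial_ny-\Delta_\Gamma y_\Gamma+\xi_\Gamma+\lambda_\Gamma\pi_\Gamma(y_\Gamma)=g_\Gamma,\qquad \xi_\Gamma\in\beta_\Gamma(y_\Gamma)&&\text{on }\Sigma,
\end{aligned}
$$

with $y(0)=y_0$. Here $y_\Gamma$ is the trace of $y$. We usually write $y$ for the trace too.

Set $V=H^1(\Omega)$ and

$$
\mathcal H=L^2(\Omega)\times L^2(\Gamma),\quad
\mathcal V=\{v\in V:v|_\Gamma\in H^1(\Gamma)\},\quad
\mathcal W=\{v\in H^2(\Omega):v|_\Gamma\in H^2(\Gamma)\}.
$$

We identify $v\in\mathcal V$ with $(v,v|_\Gamma)\in\mathcal H$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ denote the inner product and norm of $\mathcal H$, and $v_\Omega$ is the mean of $v$ over $\Omega$. Put

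$$
a(u,v)=\int_\Omega\nabla u\cdot\nabla v+\int_\Gamma\nabla_\Gamma u\cdot\nabla_\Gamma v,\qquad \|v\|_{\mathcal V}^2=a(v,v)+\|v\|^2,
$$

$$
G(t,v)=\big(g(t)-\lambda(t)\pi(v),\ g_\Gamma(t)-\lambda_\Gamma(t)\pi_\Gamma(v|_\Gamma)\big)\in\mathcal H .
$$

The hypotheses are those of [CGS14].

* **(A1)** The functions $j,j_\Gamma:\mathbb R\to[0,\infty]$ are convex, lower semicontinuous, and vanish at $0$. We set $\beta=\partial j$ and $\beta_\Gamma=\partial j_\Gamma$.
* **(A2)** The functions $\pi,\pi_\Gamma$ are Lipschitz and vanish at $0$. Moreover $\tau\ge0$, $\lambda\in L^\infty(Q)$, $\lambda_\Gamma\in L^\infty(\Sigma)$, $g\in L^2(Q)$ and $g_\Gamma\in L^2(\Sigma)$.
* **(A3)** If $\tau=0$, then $\lambda\in L^\infty(0,T;W^{1,3}(\Omega))$ and $g\in H^1(0,T;L^2(\Omega))$.
* **(A4)** (Domination.) We have $D(\beta_\Gamma)\subset D(\beta)$, and $|\beta^\circ|\le\eta|\beta_\Gamma^\circ|+C_0$ on $D(\beta_\Gamma)$ for some $\eta,C_0>0$. The superscript $\circ$ denotes the element of least modulus.
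* **(A5)** We have $y_0\in\mathcal V$, $j(y_0)\in L^1(\Omega)$ and $j_\Gamma(y_0)\in L^1(\Gamma)$. The mean $m=(y_0)_\Omega$ lies in the interior of $D(\beta_\Gamma)$.

For $\Xi=(\xi,\xi_\Gamma)\in\mathcal H$, the notation $\Xi\in\boldsymbol\beta(y)$ means that $\xi\in\beta(y)$ a.e. in $\Omega$ and $\xi_\Gamma\in\beta_\Gamma(y)$ a.e. on $\Gamma$.

As in [CGS14], a *solution* is a triple $(y,w,\Xi)$ with

$$
\begin{gathered}
y\in L^\infty(0,T;\mathcal V)\cap L^2(0,T;\mathcal W),\qquad w\in L^2(0,T;V),\qquad \Xi\in L^2(0,T;\mathcal H),\\
\partial_ty\in L^2(0,T;V^*),\qquad \tau\partial_ty\in L^2(Q),\qquad \partial_ty_\Gamma\in L^2(\Sigma),
\end{gathered}
$$

such that $y(0)=y_0$ and, for a.e. $t$, we have $\Xi\in\boldsymbol\beta(y)$ and

$$
\langle\partial_ty,v\rangle+\int_\Omega\nabla w\cdot\nabla v=0\qquad(v\in V),\tag{1}
$$

$$
\int_\Omega wv=\int_\Omega\tau\partial_ty\,v+\int_\Gamma\partial_ty_\Gamma\,v+a(y,v)+(\Xi-G(t,y),v)\qquad(v\in\mathcal V).\tag{2}
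$$

**Theorem 1** ([CGS14, Theorem 2.3]). *Under (A1)–(A5), a solution exists.*

We prove this in Sections 3 and 4. Section 5 proves the other three theorems of [CGS14] and is not needed for Theorem 1.

### 1.2 Previous proofs

Gilardi, Miranville and Schimperna [GMS] treated the problem with a dominating bulk potential. Condition (A4) was introduced by Calatroni and Colli [CC] for the Allen–Cahn equation.

The proof of Theorem 1 in [CGS14] replaces both graphs by Yosida approximations. It also adds viscosity when $\tau=0$ and smooths $g$ when $\tau>0$. It then derives five a priori estimates, and it imports three nonlinear results:

* solvability of the regularized evolution problem, by an adaptation of [GMS, Theorem 3];
* the transfer of (A4) to the Yosida approximations [CC, Lemma 4.4];
* a version of the Miranville–Zelik inequality [MZ] that is uniform in the regularization.

The later proofs known to me, for this system and its relatives, also regularize the potentials. Colli and Fukao [CF] treat the same equations with finite potentials and a boundary mass constraint. They use Yosida approximation, the theory of doubly nonlinear inclusions, and a further limit $\tau\to0$. For other dynamic boundary conditions, [CGS18] combines regularization with a Galerkin scheme, and [CFW] takes successive limits in a time step, a Yosida parameter and viscosities. The recent papers [KS, LW] also work with regularized potentials. Giorgini, Knopf and Stange [GKS] base their regularity theory on a separate study of a stationary bulk–surface system, as we do here.

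### 1.3 What is new

The contribution is the proof, and chiefly the proof of Proposition 3. It obtains $H^2$ regularity and both $L^2$ selections directly from minimality, without solving any approximate equation.

| Task | [CGS14] | This paper |
|---|---|---|
| Approximate solutions | adapted existence theorem for a regularized evolution problem | convex minimization |
| Potentials | two matched Yosida approximations | unchanged |
| Case $\tau=0$ | artificial viscosity | same scheme as for $\tau>0$ |
| Mean of $w$ | uniform Miranville–Zelik inequality and $L^1$ bounds | comparison with two constants |
| Estimates | five, on the regularized evolution | one energy estimate and one stationary estimate |

From PDE theory we quote only linear elliptic regularity, which [CGS14] also uses.

Several ingredients are classical. The time discretization is De Giorgi's minimizing movement scheme (see [AGS]), which Garcke and Knopf [GK] applied to a related model with regular potentials. Proving regularity from the fact that a resolvent decreases an energy goes back to Brezis and Stampacchia [BS]; see also [B, Proposition 2.17]. For the obstacle problem, our competitor reduces to the familiar $(y+\varepsilon v)^+$. What I have not seen elsewhere is its use with two different potentials, where (A4) controls the cost of moving the boundary values.

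## 2. Standard facts

Constants $C,c>0$ depend only on the data. Write $\mathcal V_s=\{v\in\mathcal V:v_\Omega=s\}$ and

$$
E(v)=\tfrac12a(v,v)+\int_\Omega j(v)+\int_\Gamma j_\Gamma(v).
$$

The functional $E:\mathcal V\to[0,\infty]$ is convex, and it is lower semicontinuous by Fatou's lemma.

**Sobolev spaces.** The embedding $\mathcal V\subset\mathcal H$ is dense and compact. Poincaré's inequality gives $\|v\|_{\mathcal V}^2\le C(a(v,v)+v_\Omega^2)$. If $R:\mathbb R\to\mathbb R$ is 1-Lipschitz and $u\in\mathcal V$, then $R(u)\in\mathcal V$, with trace $R(u|_\Gamma)$. Moreover $|\nabla R(u)|\le|\nabla u|$ and $|\nabla_\Gamma R(u)|\le|\nabla_\Gamma u|$ a.e.

**Linear elliptic regularity.** Let $y\in\mathcal V$ with $\Delta y\in L^2(\Omega)$. Then $\partial_ny\in L^2(\Gamma)$, Green's formula holds against all test functions in $V$, and

$$
\|\partial_ny\|_{L^2(\Gamma)}\le C\big(\|\Delta y\|_{L^2(\Omega)}+\|y\|_{\mathcal V}\big).\tag{3}
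$$

This is due to Nečas; see [M, Theorem 4.24]. If also $\Delta_\Gamma y\in L^2(\Gamma)$, then $H^2$ regularity on $\Gamma$ and for the Dirichlet problem in $\Omega$ gives $y\in\mathcal W$ and

$$
\|y\|_{\mathcal W}\le C\big(\|\Delta y\|_{L^2(\Omega)}+\|\Delta_\Gamma y\|_{L^2(\Gamma)}+\|y\|_{\mathcal V}\big).\tag{4}
$$

**Convex functions on the line** [B, Chapter II]. On the interval $\{j<\infty\}$, the function $j$ is continuous and is a primitive of $\beta^\circ$. The interior of this interval lies in $D(\beta)$. For $\varepsilon>0$, the resolvent $R_\varepsilon=(I+\varepsilon\beta)^{-1}:\mathbb R\to\mathbb R$ is nondecreasing and 1-Lipschitz, and

$$
R_\varepsilon(0)=0,\qquad \frac{r-R_\varepsilon(r)}{\varepsilon}\in\beta(R_\varepsilon(r)).
$$

The relation "$\xi\in\beta(y)$ a.e." is preserved when $y$ converges strongly and $\xi$ weakly in $L^2$. The same statements hold for $j_\Gamma$, whose resolvent we call $R^\Gamma_\varepsilon$.

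## 3. The stationary problem

**Lemma 2.** *Let $y,v\in H^1(\Omega)$ with $j(y)<\infty$ a.e., and let $f\in L^2(\Omega)$. Then $z=R_\varepsilon(y+\varepsilon v)$ satisfies, a.e.,*

$$
\nabla y\cdot\nabla(z-y)+j(z)-j(y)-f(z-y)\le\varepsilon\Big(\nabla y\cdot\nabla v+\frac{v^2+f^2}{2}\Big)+\frac{\varepsilon^2}{2}|\nabla v|^2 .
$$

*The same holds on $\Gamma$, with $j_\Gamma$, $R_\varepsilon^\Gamma$ and $\nabla_\Gamma$.*

*Proof.* Since $|\nabla z|\le|\nabla y+\varepsilon\nabla v|$,

$$
\nabla y\cdot\nabla(z-y)\le\tfrac12|\nabla z|^2-\tfrac12|\nabla y|^2\le\varepsilon\nabla y\cdot\nabla v+\tfrac{\varepsilon^2}{2}|\nabla v|^2 .
$$

Also $z-y=\varepsilon(v-b)$ with $b\in\beta(z)$, and $j(z)-j(y)\le b(z-y)$. Hence

$$
j(z)-j(y)-f(z-y)\le\varepsilon(b-f)(v-b)\le\tfrac\varepsilon4(v-f)^2\le\tfrac\varepsilon2(v^2+f^2).\qquad\square
$$

**Proposition 3.** *Assume (A1) and (A4), and let $m$ be interior to $D(\beta_\Gamma)$. Let $F\in\mathcal H$, and let $y$ minimize $E(v)-(F,v)$ over $\mathcal V_m$. Then $y\in\mathcal W$, and there are $\mu\in\mathbb R$ and $\Xi\in\mathcal H$ such that*

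$$
\Xi\in\boldsymbol\beta(y),\qquad a(y,v)+(\Xi,v)=(F,v)+\mu\int_\Omega v\qquad(v\in\mathcal V),\tag{5}
$$

$$
|\mu|+\|\Xi\|+\|y\|_{\mathcal W}\le C(1+\|F\|)(1+\|y\|_{\mathcal V}).\tag{6}
$$

*Proof.* **Step 1: the multiplier.** Fix $\delta>0$ with $[m-\delta,m+\delta]\subset D(\beta_\Gamma)\subset D(\beta)$. The function

$$
s\mapsto\inf\{E(v)-(F,v):v\in\mathcal V_s\}
$$

is convex. It is never $-\infty$, by Poincaré's inequality. It is finite on $[m-\delta,m+\delta]$, because these constants have finite energy. So it has a subgradient $\mu|\Omega|$ at $m$, which means that

$$
E(v)-(F,v)\ge E(y)-(F,y)+\mu\int_\Omega(v-y)\qquad(v\in\mathcal V).\tag{7}
$$

Taking $v=m\pm\delta$ and using $E(y)\ge0$, we get $|\mu|\le C(1+\|F\|)(1+\|y\|)$.

Write $(f,f_\Gamma)$ for the pair $F+(\mu,0)$. Let $z\in\mathcal V$, and let $\chi:\overline\Omega\to[0,1]$ be Lipschitz. Take $v=y+s\chi(z-y)$ in (7), with $0<s<1$. By convexity, $j(v)-j(y)\le s\chi\,(j(z)-j(y))$, and likewise for $j_\Gamma$. Dividing by $s$ and letting $s\downarrow0$ gives

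$$
0\le a\big(y,\chi(z-y)\big)+\int_\Omega\chi\big[j(z)-j(y)-f(z-y)\big]+\int_\Gamma\chi\big[j_\Gamma(z)-j_\Gamma(y)-f_\Gamma(z-y)\big].\tag{8}
$$

The last two integrals may equal $+\infty$, and their integrands are read as $0$ where $\chi=0$. The rest of the proof consists of three choices of $z$.

**Step 2: $\Delta y\in L^2(\Omega)$.** Take $\chi=1$ and $z=R_\varepsilon(y+\varepsilon v)$, with $v\in C_c^\infty(\Omega)$. Lemma 2 bounds the bulk terms of (8).

On $\Gamma$ we have $z=R_\varepsilon(y)$, so $\nabla_\Gamma y\cdot\nabla_\Gamma(z-y)\le0$. Moreover $z$ lies between $0$ and $y$, and $b=(y-z)/\varepsilon\in\beta(z)$. Consider a point of $\Gamma$ where $j_\Gamma(y)<\infty$. Every $r$ strictly between $z$ and $y$ belongs to $D(\beta_\Gamma)$. By monotonicity of $\beta$ and (A4),

$$
|b|\le|\beta^\circ(r)|\le\eta|\beta_\Gamma^\circ(r)|+C_0 .
$$

Integrating over these $r$ gives $j_\Gamma(y)-j_\Gamma(z)\ge\varepsilon|b|(|b|-C_0)/\eta$. Therefore, a.e. on $\Gamma$,

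$$
j_\Gamma(z)-j_\Gamma(y)-f_\Gamma(z-y)\le\frac\varepsilon\eta|b|\big(C_0+\eta|f_\Gamma|-|b|\big)\le\frac{\varepsilon}{4\eta}\big(C_0+\eta|f_\Gamma|\big)^2 .
$$

Divide (8) by $\varepsilon$ and let $\varepsilon\downarrow0$. We obtain

$$
0\le\int_\Omega\nabla y\cdot\nabla v+\frac12\int_\Omega v^2+\frac{M^2}2,\qquad M^2:=\int_\Omega f^2+\frac1{2\eta}\int_\Gamma\big(C_0+\eta|f_\Gamma|\big)^2 .
$$

This holds for every real multiple of $v$, so $|\int_\Omega\nabla y\cdot\nabla v|\le M\|v\|_{L^2(\Omega)}$. Thus $\|\Delta y\|_{L^2(\Omega)}\le M$.

**Step 3: $\Delta_\Gamma y\in L^2(\Gamma)$.** By Step 2 and (3), we may set

$$
\xi=f+\Delta y\in L^2(\Omega),\qquad \tilde f=f_\Gamma-\partial_ny\in L^2(\Gamma).
$$

Green's formula removes the bulk gradients from (8):

$$
0\le\int_\Omega\chi\big[j(z)-j(y)-\xi(z-y)\big]+\int_\Gamma\nabla_\Gamma y\cdot\nabla_\Gamma\big(\chi(z-y)\big)+\int_\Gamma\chi\big[j_\Gamma(z)-j_\Gamma(y)-\tilde f(z-y)\big].\tag{9}
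$$

Take $z=R^\Gamma_\varepsilon(y+\varepsilon v)$, with $v\in C^\infty(\overline\Omega)$. The function $b=(y+\varepsilon v-z)/\varepsilon$ lies in $L^2(\Omega)$ and satisfies $b\in\beta_\Gamma(z)$. By (A4),

$$
0\le j(z)\le z\beta^\circ(z)\le|z|(\eta|b|+C_0)\in L^1(\Omega).
$$

Now take $\chi=\chi_k:=(1-k\operatorname{dist}(\cdot,\Gamma))^+$, which equals $1$ on $\Gamma$. As $k\to\infty$, the integral over $\Omega$ in (9) tends to $0$ by dominated convergence. Apply Lemma 2 on $\Gamma$ to the remaining terms, divide by $\varepsilon$, and let $\varepsilon\downarrow0$:

$$
0\le\int_\Gamma\nabla_\Gamma y\cdot\nabla_\Gamma v+\frac12\int_\Gamma v^2+\frac12\int_\Gamma\tilde f^{\,2}.
$$

As in Step 2, it follows that $\|\Delta_\Gamma y\|_{L^2(\Gamma)}\le\|\tilde f\|_{L^2(\Gamma)}$.

Set $\xi_\Gamma=\tilde f+\Delta_\Gamma y$ and $\Xi=(\xi,\xi_\Gamma)$. The equation in (5) holds by Green's formula. The bounds on $\mu$, $\Delta y$ and $\Delta_\Gamma y$, together with (3) and (4), give (6).

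**Step 4: $\Xi\in\boldsymbol\beta(y)$.** Take $z$ equal to a constant $r$ in (9), and integrate by parts on $\Gamma$:

$$
0\le\int_\Omega\chi\big[j(r)-j(y)-\xi(r-y)\big]+\int_\Gamma\chi\big[j_\Gamma(r)-j_\Gamma(y)-\xi_\Gamma(r-y)\big].
$$

For $r\in D(\beta)$, cutoffs $\chi$ with compact support in $\Omega$ show that the first bracket is nonnegative a.e. For $r\in D(\beta_\Gamma)$, replacing $\chi$ by $\chi\chi_k$ and letting $k\to\infty$ shows the same for the second bracket.

Discard the exceptional null sets for rational $r$. Both domains are nondegenerate intervals, so by continuity the two inequalities extend to every $r$ at which the respective potential is finite. They say that $\xi\in\beta(y)$ and $\xi_\Gamma\in\beta_\Gamma(y)$ a.e. $\square$

## 4. Proof of Theorem 1

### 4.1 Eliminating $w$

For $u\in V^*$ with $\langle u,1\rangle=0$, let $\mathcal Nu\in V$ be the function of mean zero such that $\int_\Omega\nabla\mathcal Nu\cdot\nabla v=\langle u,v\rangle$ for all $v\in V$. Let $X$ be the Hilbert space of pairs $(u,u_\Gamma)\in V^*\times L^2(\Gamma)$ with $\langle u,1\rangle=0$ and $\tau u\in L^2(\Omega)$. Denoting such a pair by $u$, define

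$$
\|u\|_X^2=\int_\Omega|\nabla\mathcal Nu|^2+\tau\int_\Omega u^2+\int_\Gamma u_\Gamma^2,\qquad Bu=(\mathcal Nu+\tau u,\ u_\Gamma).
$$

The terms containing $\tau$ are omitted if $\tau=0$. The operator $B:X\to\mathcal H$ is bounded, and $(u,v)_X=(Bu,v)$ for $v\in\mathcal V_0$.

For $u\in\mathcal V_0$ and $\varphi\in V$,

$$
\Big|\int_\Omega\varphi u\Big|=\Big|\int_\Omega\nabla\varphi\cdot\nabla\mathcal Nu\Big|\le\|\nabla\varphi\|_{L^2(\Omega)}\|u\|_X.\tag{10}
$$

Taking $\varphi=u$ gives

$$
\|u\|^2\le a(u,u)^{1/2}\|u\|_X+\|u\|_X^2\qquad(u\in\mathcal V_0).\tag{11}
$$

Equation (1) says exactly that $y_\Omega$ is constant in time and that $w=\mu-\mathcal N\partial_ty$ for some $\mu\in L^2(0,T)$. With $y'=(\partial_ty,\partial_ty_\Gamma)\in L^2(0,T;X)$, equation (2) then reads

$$
a(y,v)+(\Xi,v)=(G(t,y)-By',v)+\mu\int_\Omega v\qquad(v\in\mathcal V).\tag{12}
$$

We need two properties of $G$. First, (A2) gives a constant $L$ such that $\|G(t,u)-G(t,v)\|\le L\|u-v\|$. Second, $G(t,v)=p(t)+q(t,v)$, where $p\in H^1(0,T;\mathcal H)$ and, for some $\kappa\in L^2(0,T)$,

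$$
|(q(t,v),u)|\le\kappa(t)(1+\|v\|_{\mathcal V})\|u\|_X\qquad(v\in\mathcal V,\ u\in\mathcal V_0).\tag{13}
$$

If $\tau>0$, take $p=0$ and use $\|u\|\le C\|u\|_X$. If $\tau=0$, take $p=(g,0)$. The boundary part of (13) is then immediate. The bulk part follows from (10), because

$$
\|\nabla(\lambda\pi(v))\|_{L^2}\le\|\nabla\lambda\|_{L^3}\|\pi(v)\|_{L^6}+\|\lambda\|_{L^\infty}\|\nabla\pi(v)\|_{L^2}\le C\|v\|_V .
$$

The rest of the proof is the same for all $\tau\ge0$.

### 4.2 The scheme

Let $h=T/N$, $t_n=nh$, $I_n=(t_{n-1},t_n]$ and $y^0=y_0$. Given $y^{n-1}\in\mathcal V_m$, put

$$
G^n=p(t_n)+\frac1h\int_{I_n}q(t,y^{n-1})\,dt,
$$

and let $y^n$ minimize

$$
\frac1{2h}\|v-y^{n-1}\|_X^2+E(v)-(G^n,v)\quad\text{over }v\in\mathcal V_m .
$$

A minimizer exists because this functional is proper, convex, lower semicontinuous and coercive. Set $d^n=(y^n-y^{n-1})/h$.

Compare $y^n$ with $y^n+s(v-y^n)$, use the convexity of $E$, and let $s\downarrow0$. This shows that $y^n$ also minimizes $E(v)-(G^n-Bd^n,v)$ over $\mathcal V_m$. Proposition 3 therefore provides $\mu^n$ and $\Xi^n\in\boldsymbol\beta(y^n)$ with

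$$
a(y^n,v)+(\Xi^n,v)=(G^n-Bd^n,v)+\mu^n\int_\Omega v\qquad(v\in\mathcal V).\tag{14}
$$

### 4.3 The energy estimate

Since $p$ is bounded in $\mathcal H$, Poincaré's inequality gives constants $C_1,c>0$, independent of $h$ and $n$, such that

$$
e_n:=E(y^n)-(p(t_n),y^n)+C_1\ge c(1+\|y^n\|_{\mathcal V})^2 .
$$

By (A5), $e_0$ is finite. Comparing $y^n$ with $y^{n-1}$ in the minimization gives

$$
\frac h2\|d^n\|_X^2+e_n\le e_{n-1}+\int_{I_n}\big[(q(t,y^{n-1}),d^n)-(p'(t),y^{n-1})\big]\,dt .
$$

By (13) and Young's inequality,

$$
\frac h4\|d^n\|_X^2+e_n\le\Big(1+\int_{I_n}\rho\Big)e_{n-1},\qquad\rho:=\frac{\kappa^2+\|p'\|}{c}\in L^1(0,T).
$$

Hence $e_n\le e_0\exp\int_0^T\rho$. Summing over $n$, we obtain

$$
\max_n\|y^n\|_{\mathcal V}^2+\sum_{n=1}^Nh\|d^n\|_X^2\le C.\tag{15}
$$

In particular $\sum_nh\|G^n-Bd^n\|^2\le C$. So (6) gives

$$
\sum_{n=1}^Nh\big(|\mu^n|^2+\|\Xi^n\|^2+\|y^n\|_{\mathcal W}^2\big)\le C.\tag{16}
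$$

### 4.4 The limit

Let $\hat y_h$ be the piecewise affine interpolant of the $y^n$. Let $y_h,y_h^-,\mu_h,\Xi_h,G_h$ be the step functions equal on $I_n$ to $y^n,y^{n-1},\mu^n,\Xi^n,G^n$.

By (15), $\hat y_h$ is uniformly bounded in $\mathcal V$, and $\|\hat y_h(t)-\hat y_h(s)\|_X\le C|t-s|^{1/2}$. By (11),

$$
\|\hat y_h(t)-\hat y_h(s)\|\le C|t-s|^{1/4}.
$$

The Arzelà–Ascoli theorem gives a subsequence along which $\hat y_h\to y$ in $C([0,T];\mathcal H)$. The step functions $y_h$ and $y_h^-$ differ from $\hat y_h$ by at most $Ch^{1/4}$ in $\mathcal H$, so they have the same uniform limit. Clearly $y(0)=y_0$, $y_\Omega=m$ and $y\in L^\infty(0,T;\mathcal V)$.

By (15) and (16), along a further subsequence,

$$
(y_h,\hat y_h',\mu_h,\Xi_h)\rightharpoonup(y,y',\mu,\Xi)\quad\text{in }L^2(0,T;\mathcal W\times X\times\mathbb R\times\mathcal H).
$$

The Lipschitz property gives $q(\cdot,y_h^-)\to q(\cdot,y)$ in $L^2(0,T;\mathcal H)$. Averaging over the intervals $I_n$ is a contraction of this space and converges strongly to the identity. Since $p$ is continuous, $G_h\to G(\cdot,y)$ in the same space.

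Thus (14) passes to the limit and gives (12). The strong convergence of $y_h$ and the weak convergence of $\Xi_h$ give $\Xi\in\boldsymbol\beta(y)$ for a.e. $t$. With $w=\mu-\mathcal N\partial_ty\in L^2(0,T;V)$, the triple $(y,w,\Xi)$ is a solution. $\blacksquare$

## 5. Uniqueness, regularity and boundedness

The remaining theorems of [CGS14] (Theorems 2.2, 2.4 and 2.6 there) can be proved on the solution itself. Part (a) below uses the standard argument of [GMS, CGS14]. In (b), difference quotients and (6) replace a formal differentiation of the regularized equations. In (c), comparison with a constant replaces estimates in $L^p$ with $p\to\infty$.

Write $\mathbf g=(g,g_\Gamma)$. Every solution is weakly continuous in $\mathcal V$, so the initial condition also holds for its trace.

**Theorem 4.**

**(a)** *Assume (A1) and (A2). Let $u=y_1-y_2$ be the difference of two solutions with sources $\mathbf g_1,\mathbf g_2$ and initial data of equal mean. Then*

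$$
\sup_{[0,T]}\|u\|_X^2+\int_0^Ta(u,u)\le C\Big(\|u(0)\|_X^2+\int_0^T\|\mathbf g_1-\mathbf g_2\|^2\Big),
$$

*where $C$ depends only on $L$ and $T$. The data determine $y$, $\xi_\Gamma$ and $w-\xi$. If $\beta$ is single-valued, they also determine $w$ and $\xi$.*

**(b)** *Assume (A1)–(A5), $(\lambda,\lambda_\Gamma)\in W^{1,\infty}(0,T;\mathcal H)$, $\mathbf g\in H^1(0,T;\mathcal H)$ and $y_0\in\mathcal W$. Suppose that some $\Xi_0=(\xi_0,\xi_{\Gamma,0})\in\mathcal H$ satisfies $\Xi_0\in\boldsymbol\beta(y_0)$. If $\tau=0$, suppose also that $-\Delta y_0+\xi_0-g(0)\in V$. Then every solution satisfies*

$$
y'\in L^\infty(0,T;X)\cap L^2(0,T;\mathcal V),\qquad (y,w,\Xi)\in L^\infty(0,T;\mathcal W\times V\times\mathcal H).
$$

*In particular, $y$ and $y_\Gamma$ are bounded.*

**(c)** *In addition to the hypotheses of (b), let $\tau>0$ and let $g$, $g_\Gamma$ and $\beta^\circ(y_0)$ be bounded. Then $w\in L^\infty(0,T;H^2(\Omega))$ and $\xi\in L^\infty(Q)$.*

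The hypothesis $\partial_ny_0=0$ of [CGS14] is not needed. For $\tau=0$, that paper uses the condition that $-\Delta y_0+\beta_\varepsilon(y_0)-g(0)$ stays bounded in $V$, where $\beta_\varepsilon$ is the Yosida approximation. (Its displayed hypothesis has $-\beta_\varepsilon$, but its proof uses the plus sign.) That condition implies ours with $\xi_0=\beta^\circ(y_0)$, since $\beta_\varepsilon(y_0)\to\beta^\circ(y_0)$ in $L^2(\Omega)$.

*Proof.* Let $S\le T$. Suppose that $u\in H^1(0,S;X)\cap L^2(0,S;\mathcal V_0)$ satisfies

$$
(u',u)_X+a(u,u)\le(L+1)\|u\|^2+\sigma(t),\qquad 0\le\sigma\in L^1(0,S).\tag{17}
$$

By (11), $(L+1)\|u\|^2\le\frac12a(u,u)+C\|u\|_X^2$. Gronwall's lemma then gives

$$
\sup_{[0,S]}\|u\|_X^2+\int_0^Sa(u,u)\le C\Big(\|u(0)\|_X^2+\int_0^S\sigma\Big),\qquad C=C(L,T).\tag{18}
$$

**(a)** Subtract the two equations (12) and test with $u$. The multipliers drop out because $u_\Omega=0$, and $(\Xi_1-\Xi_2,u)\ge0$. So (17) holds with $\sigma=\|\mathbf g_1-\mathbf g_2\|^2$, and (18) is the asserted estimate.

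For equal data we get $u=0$. Then (12) gives $\Xi_1-\Xi_2=(\mu_1-\mu_2,0)=(w_1-w_2,0)$, which proves the uniqueness statements.

**(b)** Since $H^2\subset L^\infty$ in $\Omega$ and on $\Gamma$,

$$
\|G(t+s,v)-G(t,v)\|\le\|\mathbf g(t+s)-\mathbf g(t)\|+Cs\|v\|_{\mathcal W}.\tag{19}
$$

Put $\ell(u)=(G(0,y_0)-\Xi_0,u)-a(y_0,u)$. By Green's formula, $\ell$ is represented by an element of $\mathcal H$ with bulk component

$$
\Delta y_0-\xi_0+g(0)-\lambda(0)\pi(y_0).
$$

If $\tau=0$, this component lies in $V$, because $\lambda(0)\in W^{1,3}(\Omega)\cap L^\infty(\Omega)$ by weak continuity. Using (10) in that case, we get $|\ell(u)|\le C\|u\|_X$ on $\mathcal V_0$ for every $\tau\ge0$.

Test (12) with $u=y-y_0$ and use $(\Xi-\Xi_0,u)\ge0$. This gives (17) with

$$
\sigma=\|G(t,y_0)-G(0,y_0)\|^2+|\ell(u)|\le Ct+C\|u\|_X .
$$

By (18), the quantity $U=\sup_{[0,s]}\|u\|_X$ satisfies $U^2\le C(s^2+sU)$. Hence $\|y(s)-y_0\|_X\le Cs$.

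Next let $u(t)=y(t+s)-y(t)$ on $(0,T-s)$. As in (a), inequality (17) holds, now with $\sigma=\|G(t+s,y(t))-G(t,y(t))\|^2$. By (19) and $y\in L^2(0,T;\mathcal W)$, the integral of $\sigma$ is at most $Cs^2$. So the right side of (18) is at most $Cs^2$. This bound on difference quotients proves $y'\in L^\infty(0,T;X)\cap L^2(0,T;\mathcal V)$.

Finally, estimate (6) holds for *every* triple $(y,\mu,\Xi)\in\mathcal V_m\times\mathbb R\times\mathcal H$ satisfying (5). Indeed, (5) implies (7) by convexity, the proof of Proposition 3 starts from (7), and (5) determines $\Xi$ from $y$, $\mu$ and $F$. Apply this to (12) at almost every time, with $F=G(\cdot,y)-By'\in L^\infty(0,T;\mathcal H)$. This bounds $\mu$, $\Xi$ and $y$ as required, and hence also $w=\mu-\mathcal N\partial_ty$.

**(c)** By (b), $\partial_ty\in L^\infty(0,T;L^2(\Omega))$. Then $H^2$ regularity for the Neumann problem (1) gives $w\in L^\infty(0,T;H^2(\Omega))$. So $f=w+g-\lambda\pi(y)$ and $f_\Gamma=g_\Gamma-\lambda_\Gamma\pi_\Gamma(y)$ are bounded. Choose

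$$
M>\max\big\{\|f\|_\infty,\ \|\beta^\circ(y_0)\|_\infty,\ \eta\|f_\Gamma\|_\infty+C_0\big\}.
$$

We show that $\xi\le M$. The proof of $\xi\ge-M$ is symmetric.

The range of $\beta$ is an interval containing $0$, so there is nothing to prove unless $M\in\beta(k)$ for some $k$. In that case monotonicity gives $k\ge0$ and $y_0\le k$. Where $y>k$, we have

$$
\xi\ge M>f\quad\text{in }Q,\qquad \xi_\Gamma\ge\beta_\Gamma^\circ(y)\ge\frac{M-C_0}{\eta}>f_\Gamma\quad\text{on }\Sigma.
$$

Testing (2) with $v=(y-k)^+$ therefore shows that $\tau\int_\Omega v^2+\int_\Gamma v^2$ is nonincreasing in time. It vanishes initially, so $y\le k$.

On $\{y<k\}$, monotonicity gives $\xi\le M$. On $\{y=k\}$ we have $\partial_ty=0$ and $\Delta y=0$ a.e., because weak derivatives vanish a.e. on level sets. There the equation $\tau\partial_ty-\Delta y+\xi=f$ gives $\xi=f\le M$. $\blacksquare$
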